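\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{\mathrm{fin}}
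\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}

\title[Countable products without Dependent Choice]{Countable products of measure spaces and\\ Baire spaces without Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Axiom of Countable Choice suffices for most of elementary measure theory, but the usual construction of a countable product of probability spaces uses Dependent Choice. We show that Countable Choice is not enough. For any prescribed $\kappa$, choice for families of size $\kappa$ is consistent with a set of reals of outer measure one whose countable power is null. This gives a distribution on a separable metric space which admits no infinite sequence of independent samples. We also show that Countable Choice does not prove Oxtoby's theorem on products of second countable Baire spaces, Ellentuck's theorem, or the $\sigma$-distributivity of $\cP(\omega)/\fin$. On the other hand, over Countable Choice the existence of product measures is strictly weaker than Dependent Choice for the reals. No large cardinals are used.
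\end{abstract}
\maketitle

\section{Introduction}
The product of infinitely many abstract probability spaces goes back to {\L}omnicki and Ulam \cite{LU} in 1934 (see also \cite{Kakutani}). The theorem that this product always exists is what allows a probabilist to take an infinite sequence of independent samples from any given distribution. Its proof finds a point outside a given small set one coordinate at a time, and each choice depends on the previous ones. So the proof, as written, takes place in Zermelo--Fraenkel set theory ($\ZF$) with the Principle of Dependent Choice ($\DC$).

Most of elementary measure theory needs only the Axiom of Countable Choice ($\AC_\omega$). Jensen showed that this axiom is strictly weaker than $\DC$ (see \cite[Theorem~8.12]{Jech:AC}), and Friedman, Gitman and Kanovei \cite{FGK} showed that it does not even imply $\DC$ for $\Pi^1_2$ relations on the reals. Nevertheless, appeals to $\DC$ in analysis can often be removed. For example, $\AC_\omega$ suffices for the weak compactness of the unit ball of a Hilbert space, by a theorem of Fremlin which Morillon \cite{Morillon} extended to uniformly convex spaces. Fremlin \cite[\S566]{Fremlin} develops measure theory systematically from $\AC_\omega$, and infinite products stand out there as an exception: they are constructed for perfect measures.\footnote{A probability measure is perfect if the range of every measurable real function contains a Borel set whose preimage has measure one. Radon measures are perfect, while the measure induced on a non-measurable set of reals is not.} As far as we know, it has remained open whether $\AC_\omega$ proves the general theorem.

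Our main result is that it does not. For any infinite cardinal $\kappa$ we construct a model of $\ZF$ with choice for families of size $\kappa$ ($\AC_\kappa$) in which a Borel probability measure on a set of reals is not the common law of any infinite sequence of pairwise independent random variables. This cannot be done for all $\kappa$ at once, since $\forall\kappa\,\AC_\kappa$ implies $\DC$ by another theorem of Jensen \cite[Theorem~8.2]{Jech:AC}. We also show that, over $\ZF+\AC_\omega$, the product theorem follows from Dependent Choice for the reals and does not imply it.

Finally, we treat the analogue for category, Oxtoby's theorem \cite{Oxtoby} that a product of second countable Baire spaces is Baire. We give a model of $\ZF+\AC_\omega$ with a Baire subspace of the Cantor space whose countable power is meagre in itself. In that model $\cP(\omega)/\fin$ is not $\sigma$-distributive, and Ellentuck's theorem \cite{Ellentuck} fails already for a set which is open in the Ellentuck topology.

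Both counterexamples are added by a distributive forcing over a model of $\DC$. Karagila and Schilhan \cite{KS} showed that such a forcing preserves $\AC_\omega$ and can destroy $\DC$. They add a tree without branches, and prove distributivity by amalgamating disjoint copies of conditions taken from the given dense sets. We use their preservation theorem and this scheme of proof. Amalgamating conditions from mutually generic extensions is also the basic technique of the balanced forcing of Larson and Zapletal \cite{LZ}. The additional difficulty here is that the relation which witnesses the failure of $\DC$ is a fixed Borel relation, so a condition cannot decree how reals from different copies are related. We must restrict the reals which may be added enough to control this, and still obtain a set which is large for measure or category.

\subsection{In this paper}
Section~\ref{sec:prelim} fixes notation and describes the model over which we force. In Section~\ref{sec:graphs} we reduce the failure of the two product theorems to statements about two Borel graphs. Section~\ref{sec:positive} contains the positive results on product measures, and Section~\ref{sec:main} contains the two main constructions. We collect some questions in Section~\ref{sec:questions}.

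\section{Preliminaries}\label{sec:prelim}
Our base theory is $\ZF$, and all consistency results are relative to it. The axiom $\AC_\kappa$ says that every $\kappa$-sequence of non-empty sets has a choice function. The principle $\DC_\RR$ says that if $S$ is a relation on a non-empty set of reals and every point has an $S$-successor, then there is a sequence with $x_n\mathrel S x_{n+1}$ for all $n$.

We identify $2^\omega$ with $\cP(\omega)$ and call its elements reals. We write $[\omega]^\omega$ for the set of infinite subsets of $\omega$, and $x\subseteq^*y$ when $x\setminus y$ is finite. For $\sigma\in2^{<\omega}$ and a tree $T\subseteq2^{<\omega}$, the corresponding basic open set and closed set are $[\sigma]$ and $[T]$. The coin-tossing measure on $2^\omega$ is denoted by $m$. The regularity of $m$, Carath\'eodory's extension theorem and the monotone convergence theorem have their usual proofs in $\ZF+\AC_\omega$; see \cite[\S566]{Fremlin}.

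In forcing, $q\leq p$ means that $q$ is stronger, and $\one$ is the weakest condition. A forcing is \emph{${\leq}\kappa$-distributive} if every $\kappa$-sequence of dense open sets has dense intersection, and \emph{$\sigma$-distributive} if this holds for $\kappa=\omega$.

\begin{fact}[{\cite[Proposition~3.7 and Theorem~4.1]{KS}}]\label{fact:KS}
In $\ZF$, a ${\leq}\kappa$-distributive forcing adds no $\kappa$-sequences of ground model elements. If $\AC_\kappa$ holds in the ground model, then it holds in the extension.
\end{fact}

\subsection{Symmetric extensions}
We follow \cite[Chapters~14 and~15]{Jech:ST}. An automorphism $\pi$ of a forcing acts on names, and the Symmetry Lemma says that $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$. Given a group of automorphisms and a normal filter of its subgroups, $\HS$ is the class of names which, hereditarily, have their stabiliser in the filter. The interpretations of these names form a model of $\ZF$ containing the ground model, the \emph{symmetric extension}. When the group acts on an index set, $\fix(E)$ is the pointwise stabiliser of $E$, and $E$ \emph{supports} the names fixed by $\fix(E)$.

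\subsection{An inner model of the Cohen extension}
Let $\kappa$ be an infinite cardinal of $L$. For a set of ordinals $E$, let $\CC_E$ be the forcing of finite partial functions from $E\times\omega$ to $2$. It is c.c.c.\ and weakly homogeneous. Let $G\subseteq\CC_{\kappa^+}$ be $L$-generic, and write $G\res E=G\cap\CC_E$. We let $M_\kappa$ be the class of sets which are hereditarily definable in $L[G]$ from a $\kappa$-sequence of ordinals. A \emph{small model} is a model $L[z]$ with $z\subseteq\kappa$ and $z\in L[G]$. In particular, $L[G\res\delta]$ is small for every $\delta<\kappa^+$. The following facts are standard, and go back to the arguments of Solovay \cite{Solovay}.

\begin{lemma}\label{lem:M}
The following hold in $L[G]$.
\begin{enumerate}
\item If each term of a $\kappa$-sequence belongs to a small model, then the sequence belongs to $L[G\res\delta]$ for some $\delta<\kappa^+$.
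\item $M_\kappa$ contains every small model, is closed under $\kappa$-sequences, and satisfies $\ZF+\AC_\kappa$.
\item If $W$ is small and $\PP$ is a countable forcing in $W$, then there is a $W$-generic filter on $\PP$.
\item Let $\kappa=\omega$, $\delta<\delta'<\omega_1$, $W=L[G\res\delta]$ and $E=[\delta,\delta')$. For every $W$-generic $g\subseteq\CC_E$ there is a $W$-generic $G^*\subseteq\CC_{\omega_1\setminus\delta}$ with $G^*\res E=g$ and $W[G^*]=L[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the chain condition, every $\kappa$-sequence of ordinals lies in some $L[G\res\delta]$, and so every small model is contained in one of these. As $\kappa^+$ is regular, the terms of a sequence as in (1) lie in a single $L[G\res\delta]$. Their positions in its canonical well-ordering form a $\kappa$-sequence of ordinals, which gives (1).

The usual proof for $\mathrm{HOD}$ shows that $M_\kappa\models\ZF$, and every element of $L[z]$ is definable from $z$ and an ordinal. Given a $\kappa$-sequence of elements of $M_\kappa$, we can choose definitions for its terms in $L[G]$ and merge all the parameters into one $\kappa$-sequence of ordinals. So $M_\kappa$ is closed under $\kappa$-sequences, and inherits $\AC_\kappa$ from $L[G]$.

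For (3), there is a Cohen real over $W$, and the product of $\PP$ with Cohen forcing is countable and atomless, hence equivalent to Cohen forcing.

For (4), take $\eta$ with $\delta<\eta<\omega_1$ and $g\in L[G\res\eta]$. By the intermediate model theorem, $L[G\res\eta]$ is an extension of $W[g]$ by a quotient of the Cohen algebra, which has a countable dense subset. So $L[G\res(\eta+1)]$ is an extension of $W[g]$ by a countable atomless forcing, that is, by one Cohen real. Therefore $L[G]$ is an extension of $W[g]$ by $\omega_1$ Cohen reals, which we can index by $\omega_1\setminus\delta'$.
\end{proof}

\section{Countable products and Borel graphs}\label{sec:graphs}
Let $\tup{(X_n,\Sigma_n,\mu_n)\mid n<\omega}$ be a sequence of probability spaces. A \emph{cylinder} is a set $C=\prod_nE_n$, where $E_n\in\Sigma_n$ and $E_n=X_n$ for all but finitely many $n$. Its \emph{volume} is $\theta(C)=\prod_n\mu_n(E_n)$.

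\begin{definition}
A \emph{product measure} is a probability measure extending $\theta$ on the $\sigma$-algebra generated by the cylinders. We write $\PM$ for the statement that every countable sequence of probability spaces has a product measure.
\end{definition}

\begin{definition}
For reals $x$ and $y$ we define
\begin{align*}
x\mathrel{R_0}y&\iff x\res[n,2n)=y\res[n,2n)\text{ for infinitely many }n,\\
x\mathrel{R_1}y&\iff x\cap y\text{ is finite}.
\end{align*}
For a symmetric relation $R$, an \emph{$R$-anticlique} is a set in which no two distinct elements are $R$-related.
\end{definition}

The relation $R_0$ is null and $R_1$ is meagre. Under $\DC$, a set which is large in the corresponding sense contains an infinite anticlique. The next two propositions describe what happens otherwise.

\begin{proposition}[$\ZF+\AC_\omega$]\label{prop:measure}
Suppose that $X\subseteq2^\omega$ meets every closed set of positive measure and contains no infinite $R_0$-anticlique. Then $\mu(B\cap X)=m(B)$, for Borel $B\subseteq2^\omega$, defines a Borel probability measure on $X$. No probability space carries an infinite sequence of pairwise independent $X$-valued random variables with law $\mu$. In particular, $\PM$ fails. Moreover, $X^\omega$ is null in $(2^\omega)^\omega$.
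\end{proposition}
\begin{proof}
By regularity, every Borel set disjoint from $X$ is null. So $\mu$ is well defined, and Borel sets with disjoint traces on $X$ have null intersection. Using $\AC_\omega$ to choose Borel sets with given traces, we see that $\mu$ is countably additive.

Suppose that $\tup{\xi_i\mid i<\omega}$ are pairwise independent with law $\mu$. For $i\neq j$, the probability that $\xi_i$ and $\xi_j$ agree on $[n,2n)$ is $2^{-n}$, so the event $\xi_i\mathrel{R_0}\xi_j$ is null by the Borel--Cantelli lemma. Take a point outside these countably many null events. As $R_0$ is reflexive, the values of the $\xi_i$ at this point are distinct, and they form an infinite $R_0$-anticlique in $X$. This is a contradiction.

Under a product measure on $X^\omega$ the coordinate maps would be such a sequence. Finally, $X^\omega$ is covered by the null sets $\{\vec x\mid x_i\mathrel{R_0}x_j\}$ for $i<j$.
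\end{proof}

The \emph{Ellentuck topology} on $[\omega]^\omega$ is generated by the sets $[s,A]=\{B\in[\omega]^\omega\mid s\subseteq B\subseteq s\cup A\}$, where $s$ is finite and $A$ is an infinite set above $s$. A set $S$ is \emph{Ramsey null} if for every $[s,A]$ there is an infinite $B\subseteq A$ with $[s,B]\cap S=\varnothing$. It is \emph{Ramsey} if some $[\varnothing,B]$ is contained in $S$ or disjoint from it. Ellentuck's theorem implies that, in this topology, meagre sets are Ramsey null and sets with the Baire property are Ramsey.

\begin{proposition}\label{prop:category}
Suppose that $X\subseteq[\omega]^\omega$ is non-meagre in every non-empty open subset of $2^\omega$ and contains no infinite $R_1$-anticlique. Then:
\begin{enumerate}
\item $X$ is a Baire space, and $X^\omega$ is meagre in itself.
\item $\cP(\omega)/\fin$ is not $\sigma$-distributive, and $[\omega]^\omega$ is a countable union of Ramsey null sets.
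\item Some open set in the Ellentuck topology is not Ramsey.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $X$ is dense, and a dense open subset $U$ of $X$ is the trace of the dense open set $2^\omega\setminus\overline{X\setminus U}$. So the hypothesis implies that $X$ is Baire. For $i<j$ and $k<\omega$, the set
\[\{\vec x\in X^\omega\mid x_i\neq x_j\text{ and }x_i\cap x_j\nsubseteq k\}\]
is dense and open in $X^\omega$. A point in all of these sets would enumerate an infinite $R_1$-anticlique. This proves (1).

For $A\in[\omega]^\omega$, the set $\{x\in X\mid A\subseteq^*x\}$ is an $R_1$-anticlique, so it has finite size $\nu(A)$. If $B\subseteq^*A$, then $\nu(B)\geq\nu(A)$. For comeagre many $x$ both $A\cap x$ and $A\setminus x$ are infinite, and taking such an $x$ in $X$ gives $\nu(A\cap x)>\nu(A)$. It follows that the sets $D_n=\{A\mid\nu(A)\geq n\}$ are dense and open under $\subseteq^*$, and their intersection is empty. If $B\in D_n$, then $[s,B]\subseteq D_n$, so the complement of $D_n$ is Ramsey null. This proves (2).

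For (3), let $O=\{A\mid\min A\leq\nu(A)\}$. If $A\in O$, then every infinite subset of $A$ with the same minimum is in $O$, so $O$ is open. Let $B$ be infinite. Removing from $B$ its elements which are at most $\nu(B)$ gives a set outside $O$. On the other hand, there is an infinite $B'\subseteq B$ with $\nu(B')\geq\min B$, and then $\{\min B\}\cup B'\in O$.
\end{proof}

\section{Some positive results about product measures}\label{sec:positive}
A \emph{slalom} is a sequence $S$ of subsets of $\omega$ with $|S(j)|\leq2^j$ for all $j<\omega$. It \emph{captures} $f\in\omega^\omega$ if $f(j)\in S(j)$ for all $j$. The first case of the next theorem is just the classical proof with its use of choice made explicit.

\begin{theorem}[$\ZF+\AC_\omega$]\label{thm:positive}
Each of the following implies $\PM$.
\begin{enumerate}
\item $\DC_\RR$.
\item For some infinite $\kappa$, $\AC_\kappa$ holds and there is a sequence of slaloms $\tup{S_\alpha\mid\alpha<\kappa}$ such that every $f\in\omega^\omega$ is captured by one of them.
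\end{enumerate}
\end{theorem}
\begin{proof}
Fix probability spaces $(X_n,\Sigma_n,\mu_n)$. Countable covers by cylinders define an outer measure $\theta^*$ on $\prod_nX_n$, for which every cylinder $C$ is measurable and $\theta^*(C)\leq\theta(C)$. The complement of $C$ is a finite union of cylinders of total volume $1-\theta(C)$. So it is enough to show that the whole space has outer measure $1$.

Let $C_k=\prod_nE_{k,n}$ be cylinders with $\sum_k\theta(C_k)<1$. For $x\in X_n$ let $r_n(x)=\{k\mid x\in E_{k,n}\}$. For a sequence $s=\tup{a_i\mid i<n}$, with each $a_i$ in the range of $r_i$, let
\[h(s)=\sum_{k\in\bigcap_{i<n}a_i}\ \prod_{i\geq n}\mu_i(E_{k,i}),\]
where the empty intersection is $\omega$. Then $h(\varnothing)<1$, and by monotone convergence $h(s)=\int h(s\cat r_n(x))\,d\mu_n(x)$. So whenever $h(s)<1$, the set
\[B_s=\{x\in X_n\mid h(s\cat r_n(x))<1\}\]
has positive measure. It suffices to find $\vec x\in\prod_nX_n$ with $h(\tup{r_i(x_i)\mid i<n})<1$ for all $n$. Indeed, if $\vec x\in C_k$, then the $k$th summand is present and equal to $1$ for all large $n$, so such a point is not covered by the $C_k$.

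Assuming (1), there is a sequence $\tup{a_n\mid n<\omega}$ such that $h<1$ on all its finite initial segments, and $\AC_\omega$ provides $x_n$ with $r_n(x_n)=a_n$.

Assume (2). Let $\cA_n=\{A_{n,i}\mid i<\omega\}$ be the algebra generated by $\{E_{k,n}\mid k<\omega\}$. For $\alpha<\kappa$ and rational $\varepsilon\in(0,1)$, let $U_{n,\alpha,\varepsilon}$ be the union of those $A_{n,i}$ for which
\begin{itemize}
\item $i\in S_\alpha(0)$ and $\mu_n(A_{n,i})<1-\varepsilon$, or
\item $i\in S_\alpha(j)$ and $\mu_n(A_{n,i})\leq\varepsilon4^{-j}$ for some $j\geq1$.
\end{itemize}
This set has measure less than $1$, so by $\AC_\kappa$ we can choose points $y_{n,\alpha,\varepsilon}\in X_n\setminus U_{n,\alpha,\varepsilon}$.

Let $B$ be a set of positive measure in the $\sigma$-algebra generated by $\cA_n$. For some rational $\varepsilon\in(0,1)$, its complement is covered by a sequence from $\cA_n$ whose measures sum to less than $1-\varepsilon$. Grouping the terms into finite blocks, we obtain $f\in\omega^\omega$ such that $X_n\setminus B\subseteq\bigcup_jA_{n,f(j)}$, $\mu_n(A_{n,f(0)})<1-\varepsilon$, and $\mu_n(A_{n,f(j)})\leq\varepsilon4^{-j}$ for $j\geq1$. If $S_\alpha$ captures $f$, then $y_{n,\alpha,\varepsilon}\in B$. This applies to $B_s$ whenever $h(s)<1$. So we can define $\vec x$ by recursion, each time taking the first suitable $y_{n,\alpha,\varepsilon}$ in a fixed well-ordering of the pairs $(\alpha,\varepsilon)$.
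\end{proof}

The second condition is compatible with the failure of the first. To see this we use Jensen's tree of supports (see \cite{FGK}) with Sacks reals at its nodes.

\begin{theorem}\label{thm:sacks}
It is consistent with $\ZF+\AC_{\omega_1}$ that $\PM$ holds and $\DC_\RR$ fails.
\end{theorem}
\begin{proof}
Work in $L$. Let $I=\omega_2^{<\omega}$, and let $\bbS$ be the countable support product of copies of Sacks forcing indexed by $I$. This forcing preserves cardinals and has the Sacks property: every $f\in\omega^\omega$ in the extension is captured by a ground model slalom (see \cite{Baumgartner,GQ}). The automorphisms of the tree $I$ act on $\bbS$ by permuting coordinates. By a subtree we mean a non-empty subset of $I$ of size at most $\aleph_1$ which is closed under initial segments. The groups $\fix(E)$, for well-founded subtrees $E$, generate a normal filter. Let $N$ be the resulting symmetric extension.

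Suppose that $E\subseteq F_\xi$ are subtrees, for $\xi<\omega_1$. Then there are $\pi_\xi\in\fix(E)$, with $\pi_0$ the identity, such that
\begin{equation}\label{eq:disjoint}
\text{the sets }\pi_\xi[F_\xi\setminus E]\text{ are pairwise disjoint.}
\end{equation}
Indeed, each $t\in E$ has $\aleph_2$ immediate successors outside $E$, of which $F_\xi$ uses at most $\aleph_1$, and we may permute these successors together with the cones above them. Moreover, if $E$ is well-founded and $F'_\xi\subseteq F_\xi$ are well-founded subtrees, then $E\cup\bigcup_\xi\pi_\xi[F'_\xi]$ is well-founded. This is because an infinite branch has a first node outside $E$, and by \eqref{eq:disjoint} this node determines a single $\pi_\xi[F'_\xi]$ containing the whole branch.

To prove $\AC_{\omega_1}$, let $\tup{Y_\alpha\mid\alpha<\omega_1}\in N$ be a sequence of non-empty sets, with a name $\dot Y\in\HS$ supported by a well-founded subtree $E$. Call a pair $(\alpha,p)$ \emph{relevant} if there are $q\in\bbS$ and $\dot y\in\HS$ with $q\res E=p$ and $q\forces\dot y\in\dot Y(\check\alpha)$. By the Continuum Hypothesis there are at most $\aleph_1$ relevant pairs. List them in length $\omega_1$ so that each appears uncountably often, and choose witnesses $q_\xi,\dot y_\xi$ for the $\xi$th pair. Let $F'_\xi\supseteq E$ be a well-founded subtree supporting $\dot y_\xi$, let $F_\xi$ be the subtree generated by $F'_\xi\cup\dom q_\xi$, and take $\pi_\xi$ as in \eqref{eq:disjoint}. The canonical name for the sequence $\tup{\pi_\xi\dot y_\xi\mid\xi<\omega_1}$ is supported by the well-founded subtree $\bigcup_\xi\pi_\xi[F'_\xi]$, so its value $\tup{y_\xi\mid\xi<\omega_1}$ is in $N$.

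Fix $\alpha$, and take $q^*$ in the generic filter and $\dot y\in\HS$ with $q^*\forces\dot y\in\dot Y(\check\alpha)$. For any $q\leq q^*$ the pair $(\alpha,q\res E)$ is relevant. As $\dom q$ is countable, this pair is listed at some $\xi$ for which $\pi_\xi[F_\xi\setminus E]$ misses $\dom q$. Then $q\cup\pi_\xi q_\xi$ is a condition, and it forces $\pi_\xi\dot y_\xi\in\dot Y(\check\alpha)$. By genericity $Y_\alpha$ contains some $y_\xi$, and taking the least such $\xi$ defines a choice function in $N$.

The constructible slaloms can be listed in length $\omega_1$, so $N\models\PM$ by Theorem~\ref{thm:positive}.

Finally, let $a_t$ be the Sacks real added at $t\in I$. These reals are distinct, and the relation $\{(a_t,a_{t\cat\gamma})\mid t\in I,\gamma<\omega_2\}$ is in $N$. Suppose that it has an infinite chain in $N$, with a name $\dot b$ supported by a well-founded subtree $E$. Since $E$ remains well-founded, there are $n$, $t\notin E$ and $q$ forcing that $\dot b$ is a function and $\dot b(\check n)=\dot a_t$. Apply \eqref{eq:disjoint} with every $F_\xi$ equal to the subtree generated by $E\cup\dom q\cup\{t\}$. Then $\pi_1t\neq t$, and $\pi_1q$ is compatible with $q$ and forces $\dot b(\check n)=\dot a_{\pi_1t}$. This is impossible, so $\DC_\RR$ fails in $N$.
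\end{proof}

\section{Main results}\label{sec:main}
\begin{theorem}\label{thm:measure}
Let $\kappa$ be an infinite cardinal of $L$. There is a generic extension of $M_\kappa$, with the same cardinals as $L$ up to $\kappa^+$, in which $\ZF+\AC_\kappa$ holds and some $X\subseteq2^\omega$ meets every closed set of positive measure but contains no infinite $R_0$-anticlique.
\end{theorem}

\begin{theorem}\label{thm:category}
There is a generic extension of $M_\omega$ in which $\ZF+\AC_\omega$ holds and some $X\subseteq[\omega]^\omega$ is non-meagre in every non-empty open set but contains no infinite $R_1$-anticlique.
\end{theorem}

In both proofs a condition consists of a small part of $X$ together with a small model, and it promises that all further elements of $X$ will be sufficiently generic over that model. We begin with what the two proofs have in common.

\subsection{The forcing}
We work in $L[G]$. Let $R$ be one of $R_0$ and $R_1$. Suppose that we have a relation ``$F$ is \emph{free} over $W$'', between finite sets of reals and small models, which is definable from $\kappa$ and satisfies the following.
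\begin{enumerate}
\item[(F1)] The empty set is free over every $W$, and a set which is free over $W$ is disjoint from $W$.
\item[(F2)] If $W\subseteq W'$, $F\subseteq W'$ is free over $W$, and $F'$ is free over $W'$, then $F\cup F'$ is free over $W$.
\end{enumerate}

\begin{definition}
Consider the pairs $p=(z_p,C_p)$ such that $z_p\subseteq\kappa$ and $C_p\in L[z_p]$ is a set of at most $\kappa$ reals containing no infinite $R$-anticlique. We write $W_p=L[z_p]$. We let $q\leq p$ if $W_p\subseteq W_q$, $C_p\subseteq C_q$, and every finite subset of $C_q\setminus C_p$ is free over $W_p$. The forcing $\QQ$ consists of the pairs $p\leq(\varnothing,\varnothing)$.
\end{definition}

If $r\leq q\leq p$ and $F\subseteq C_r\setminus C_p$ is finite, then (F2) applies to $F\cap C_q$ and $F\setminus C_q$. So $\leq$ is transitive. As $\QQ$ is definable from $\kappa$ and each condition lies in a small model, $\QQ\in M_\kappa$. Note that we can always extend a condition by enlarging $W_p$ and leaving $C_p$ unchanged.

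\begin{lemma}\label{lem:generic}
Suppose that $\QQ$ is ${\leq}\kappa$-distributive in $M_\kappa$. Let $H\subseteq\QQ$ be $M_\kappa$-generic and let $X=\bigcup_{p\in H}C_p$.
\begin{enumerate}
\item $M_\kappa[H]$ satisfies $\AC_\kappa$ and has the same $\kappa$-sequences of ordinals as $L[G]$.
\item In $M_\kappa[H]$, the set $X$ contains no infinite $R$-anticlique.
\item If $B\in M_\kappa$ and for every small $W$ there is a real $x\in B$ with $\{x\}$ free over $W$, then $X\cap B\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from Fact~\ref{fact:KS} and Lemma~\ref{lem:M}. If (2) fails, then by $\AC_\omega$ there is a countably infinite anticlique $Y\subseteq X$. An enumeration of $Y$ lies in $M_\kappa$, and hence in a small model. By genericity there is $p\in H$ with $Y\in W_p$. By (F1) we have $X\cap W_p=C_p$, so $Y\subseteq C_p$, which is impossible.

For (3), given $p$, take $x\in B$ with $\{x\}$ free over $W_p$, and let $z\subseteq\kappa$ code $z_p$ and $x$. Adding one point cannot create an infinite anticlique, so $(z,C_p\cup\{x\})$ is a condition extending $p$.
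\end{proof}

We cannot prove distributivity by meeting the dense sets one after another, as an infinite anticlique may appear in the limit. Instead, we meet them separately and use the following lemma.

\begin{lemma}\label{lem:amalgam}
Let $q_\alpha\leq p$ for $\alpha<\kappa$, and let $N_\alpha=C_{q_\alpha}\setminus C_p$. Suppose that
\begin{enumerate}
\item $x\mathrel Ry$ whenever $x\in N_\alpha$, $y\in N_\beta$ and $\alpha\neq\beta$, and
\item for each $\alpha$, every finite subset of $\bigcup_{\beta\neq\alpha}N_\beta$ is free over $W_{q_\alpha}$.
\end{enumerate}
Then the conditions $q_\alpha$ have a common extension.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:M}, the sequence $\tup{q_\alpha\mid\alpha<\kappa}$ lies in a small model $L[z]$. Let $C=\bigcup_\alpha C_{q_\alpha}$, which has size at most $\kappa$. By (2) and (F1) the sets $N_\alpha$ are pairwise disjoint, so by (1) an anticlique in $C$ meets at most one of them. It is therefore contained in a single $C_{q_\alpha}$, and is finite. Since $C\setminus C_{q_\alpha}\subseteq\bigcup_{\beta\neq\alpha}N_\beta$, it follows from (2) that $(z,C)\leq q_\alpha$ for every $\alpha$.
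\end{proof}

The conditions $q_\alpha$ will be obtained by evaluating the following names.

\begin{lemma}\label{lem:names}
Let $p_0\in\QQ$ and let $\tup{D_\alpha\mid\alpha<\kappa}\in M_\kappa$ be dense subsets of $\QQ$. There are $\delta<\delta'<\kappa^+$ and $p\leq p_0$ such that, for $W=L[G\res\delta]$ and $E=[\delta,\delta')$:
\begin{enumerate}
\item $W_p=W$, and $\tup{D_\alpha\mid\alpha<\kappa}$ is definable in $L[G]$ from a parameter in $W$.
\item There is a sequence of $\CC_E$-names $\tup{\dot q_\alpha\mid\alpha<\kappa}\in W$ such that, over $W$, the weakest condition of $\CC_{\kappa^+\setminus\delta}$ forces ``$\dot q_\alpha\leq\check p$ and $\dot q_\alpha\in D_\alpha$'' for each $\alpha$.
\end{enumerate}
In (2), $\QQ$ and $D_\alpha$ stand for their definitions, whose parameters are check names.
\end{lemma}
\begin{proof}
Choose $\delta$ so that $W$ contains $z_{p_0}$ and a $\kappa$-sequence of ordinals from which the sequence of dense sets is definable. Let $p=(z,C_{p_0})$, where $L[z]=W$. In $L[G]$, each $D_\alpha$ contains an extension of $p$. This is a statement about elements of $W$, so by weak homogeneity it is forced by the weakest condition of $\CC_{\kappa^+\setminus\delta}$. The maximal principle in $W$ gives names for such extensions. A condition $q$ is determined by $z_q\subseteq\kappa$ and the position of $C_q$ in the canonical well-ordering of $L[z_q]$. By the chain condition, all of this information, for all $\alpha<\kappa$, has names involving at most $\kappa$ coordinates. Take $\delta'$ above these coordinates.
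\end{proof}

\subsection{Measure}
A real is \emph{weakly random} over a model $W$ if it belongs to no closed null set coded in $W$. This is the set-theoretic form of a notion of Kurtz \cite{Kurtz}. It is weak enough for such reals to exist in a Cohen extension, and strong enough to make mutually generic reals $R_0$-related.

\begin{lemma}\label{lem:mutual}
Let $W$ be a transitive model of $\ZFC$, let $H_0\times H_1\subseteq\PP_0\times\PP_1$ be $W$-generic, and let $x\in W[H_0]$ be weakly random over $W$.
\begin{enumerate}
\item $x$ is weakly random over $W[H_1]$.
\item If $y\in W[H_1]$ is weakly random over $W$, then $x\mathrel{R_0}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $\PP_0$-name $\dot x$ for $x$ and $s_0\in H_0$ forcing that $\dot x$ is weakly random over $W$. For $s\leq s_0$ let
\[T_s=\{\sigma\in2^{<\omega}\mid\text{some }s'\leq s\text{ forces }\check\sigma\subseteq\dot x\}.\]
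This tree is in $W$ and $s\forces\dot x\in[\check T_s]$, so $m([T_s])>0$.

For (1), let $T\in W[H_1]$ be a tree with $x\in[T]$, and let $\dot T$ be a $\PP_1$-name for it. Take $(s,t)\in H_0\times H_1$, with $s\leq s_0$, forcing $\dot x\in[\dot T]$. If $\sigma\in T_s$, then $(s',t)\forces\check\sigma\in\dot T$ for some $s'\leq s$, and as $\dot T$ is a $\PP_1$-name, $t\forces\check\sigma\in\dot T$. So $T_s\subseteq T$, and $[T]$ is not null.

For (2), define $\dot y$, $t_0$ and trees $T'_t$ for $t\leq t_0$ in the same way. Let $(s,t)\leq(s_0,t_0)$ and $k<\omega$. By the Lebesgue density theorem in $W$, there are $\sigma$ and $\tau$ such that $[T_s]$ has relative measure greater than $1/2$ in $[\sigma]$, and $[T'_t]$ has relative measure greater than $1/2$ in $[\tau]$. Let $n>\max\{k,|\sigma|,|\tau|\}$. Each function from $[n,2n)$ to $2$ determines a set of relative measure $2^{-n}$ in $[\sigma]$. So more than half of these functions are restrictions of nodes of $T_s$, and the same holds for $T'_t$. Some function is therefore a restriction of both a node of $T_s$ and a node of $T'_t$. This gives an extension of $(s,t)$ forcing $\dot x\res[n,2n)=\dot y\res[n,2n)$. By genericity, $x$ and $y$ agree on $[n,2n)$ for infinitely many $n$.
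\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $R=R_0$, and declare $F$ to be free over $W$ if each of its elements is weakly random over $W$. Singletons are closed null sets, so (F1) holds, and (F2) is immediate.

We first show that $\QQ$ is ${\leq}\kappa$-distributive in $M_\kappa$. Given $p_0$ and dense open sets $\tup{D_\alpha\mid\alpha<\kappa}\in M_\kappa$, take $\delta$, $W$, $E$, $p$ and $\dot q_\alpha$ from Lemma~\ref{lem:names}. In $W$, choose permutations $\pi_\alpha$ of $\kappa^+\setminus\delta$ such that the sets $E_\alpha=\pi_\alpha[E]$ are pairwise disjoint. Let $q_\alpha\in W[G\res E_\alpha]$ be the value of $\pi_\alpha\dot q_\alpha$. Automorphisms fix check names, so by the Symmetry Lemma $q_\alpha\leq p$ and $q_\alpha\in D_\alpha$.

Since $W_p=W$, every element of $N_\alpha=C_{q_\alpha}\setminus C_p$ is weakly random over $W$. Also, $N_\alpha\subseteq W_{q_\alpha}\subseteq W[G\res E_\alpha]$, and for $\alpha\neq\beta$ the filters $G\res E_\alpha$ and $G\res E_\beta$ are mutually generic over $W$. So Lemma~\ref{lem:mutual} gives both hypotheses of Lemma~\ref{lem:amalgam}. A common extension of the $q_\alpha$ extends $p_0$ and lies in every $D_\alpha$.

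By Lemma~\ref{lem:generic}, it remains to show that if $K\in L[G]$ is a closed set of positive measure and $W$ is small, then $K$ contains a weakly random real over $W$. We may enlarge $W$ so that it contains the tree $T=\{\sigma\mid m(K\cap[\sigma])>0\}$. By Lemma~\ref{lem:M}(3) there is a $W$-generic branch $x$ of $T$, and $x\in K$ since $K$ is closed. If $Z$ is a closed null set coded in $W$ and $\sigma\in T$, then $(K\cap[\sigma])\setminus Z$ has positive measure, so $\sigma$ has an extension $\tau\in T$ with $[\tau]\cap Z=\varnothing$. By genericity, $x\notin Z$.
\end{proof}

Combining this with Proposition~\ref{prop:measure} and Section~\ref{sec:positive} locates the product theorem.

\begin{corollary}
For any prescribed $\kappa$, it is consistent with $\ZF+\AC_\kappa$ that the countable power of a Borel probability measure on a set of reals does not exist. Over $\ZF$, neither of the implications
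\[\AC_\omega+\DC_\RR\implies\AC_\omega+\PM\implies\AC_\omega\]
can be reversed.\qed
\end{corollary}

\subsection{Category}
From now on $\kappa=\omega$. Mutually generic Cohen reals have infinite intersection, so this time we cannot evaluate the names of Lemma~\ref{lem:names} by mutually generic filters. We will build filters which take turns, so that while one of them adds elements to its sets the others add none. Interleaving generics in this way is familiar from Mostowski's construction of Cohen extensions which cannot be amalgamated (see \cite{Blockchains}). Here it has to be done for arbitrary names, and the next definition makes this possible.

\begin{definition}
A set $u\subseteq\omega$ is \emph{sparse} over $W$ if for every $f\in\omega^\omega\cap W$ there are infinitely many $\ell$ such that $u\cap[\ell,f(\ell))=\varnothing$.
\end{definition}

If $u$ is sparse over $W$ and $v\subseteq^*u$, then so is $v$. An infinite set in $W$ is not sparse over $W$, as we can let $f(\ell)$ exceed its first element above $\ell$. A Cohen real over $W$ is sparse over $W$ by a density argument.

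\begin{lemma}\label{lem:union}
Let $W\subseteq W'$ be small models. If $u\in W'$ is sparse over $W$ and $v$ is sparse over $W'$, then $u\cup v$ is sparse over $W$.
\end{lemma}
\begin{proof}
Let $f\in\omega^\omega\cap W$. For each $\ell$, let $\ell'\geq\ell$ be least such that $u\cap[\ell',f(\ell'))=\varnothing$, and let $f'(\ell)=f(\ell')$. Then $f'\in W'$, so $v$ misses $[\ell,f'(\ell))$ for infinitely many $\ell$. For each of these, $u\cup v$ misses $[\ell',f(\ell'))$.
\end{proof}

\begin{lemma}\label{lem:turns}
Let $W$ be small and let $\PP$ be a countable forcing in $W$. Let $\tup{\dot u_{n,j}\mid n,j<\omega}\in W$ be $\PP$-names such that $\one$ forces that $\dot u_{n,j}$ is sparse over $W$ and $\dot u_{n,j}\subseteq\dot u_{n,j+1}$. Then in $L[G]$ there are $W$-generic filters $g_n\subseteq\PP$ and a partition $\tup{A_n\mid n<\omega}$ of $\omega$ such that for all $n$:
\begin{enumerate}
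\item $\dot u_{n,j}^{g_n}\subseteq^*A_n$ for every $j$.
\item $\omega\setminus A_n$ is sparse over $W[g_n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $W$. Say that $s\in\PP$ \emph{pauses $\dot u$ at $\ell$} if for every $k$ some extension of $s$ forces $\dot u\cap[\ell,k)=\varnothing$. If $s$ pauses $\dot u$ at $\ell$, then it does so at every larger number. Moreover, if $\dot u$ is forced to be sparse over $W$, then every $s$ pauses it somewhere. Otherwise, for each $\ell$ there is a least $f(\ell)$ such that $s\forces\dot u\cap[\ell,f(\ell))\neq\varnothing$, and $f\in W$ contradicts sparseness.

Let $\bbA$ be the set of finite sequences $\tup{(n_j,t_j,\ell_{j+1})\mid j<k}$, where $n_j<\omega$, $t_j\in\PP$ and $0=\ell_0<\ell_1<\dots<\ell_k<\omega$, such that for each $j<k$:
\begin{enumerate}
\item[(a)] $t_j$ pauses $\dot u_{n_j,j}$ at $\ell_{j+1}$.
\item[(b)] If $i$ is the last index below $j$ with $n_i=n_j$, then $t_j\leq t_i$ and $t_j\forces\dot u_{n_i,i}\cap[\ell_{i+1},\ell_j)=\varnothing$.
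\end{enumerate}
Ordered by end-extension, $\bbA$ is a countable forcing. It has the following property.
\begin{enumerate}
\item[$(*)$] If $a\in\bbA$, $n<\omega$ and $D\subseteq\PP$ is dense, then there is $t\in D$ such that $a\cat(n,t,\ell)\in\bbA$ for all large enough $\ell$.
\end{enumerate}
To see this, let $k$ be the length of $a$. If $n$ last occurs in $a$ at the index $i$, then by (a) there is $s\leq t_i$ forcing $\dot u_{n,i}\cap[\ell_{i+1},\ell_k)=\varnothing$. If $n$ does not occur, let $s=\one$. Any $t\leq s$ in $D$ satisfies (b), and it pauses $\dot u_{n,k}$ at all large enough $\ell$.

By Lemma~\ref{lem:M}(3), $L[G]$ contains a $W$-generic filter on $\bbA$. By $(*)$, its union is an infinite sequence $\tup{(n_j,t_j,\ell_{j+1})\mid j<\omega}$ in which every $n$ occurs infinitely often, and the decreasing sequence $\tup{t_j\mid n_j=n}$ generates a $W$-generic filter $g_n\subseteq\PP$. Let
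\[A_n=\bigcup\{[\ell_j,\ell_{j+1})\mid n_j=n\}.\]

For (1), fix $n$ and $j$, and take $i_0\geq j$ with $n_{i_0}=n$. Every element of $\omega\setminus A_n$ above $\ell_{i_0}$ lies in an interval $[\ell_{i+1},\ell_{i'})$, where $i_0\leq i<i'$ and $i,i'$ are consecutive occurrences of $n$. By (b) this interval misses $\dot u_{n,i}^{g_n}$, which contains $\dot u_{n,j}^{g_n}$.

For (2), let $\dot f\in W$ be a $\PP$-name for an element of $\omega^\omega$. Given $a\in\bbA$ of length $k$, apply $(*)$ to $n$ and the set of conditions deciding $\dot f(\ell_k)$, and take $\ell$ above the decided value. The resulting condition ensures that $[\ell_k,\dot f^{g_n}(\ell_k))\subseteq A_n$. By genericity this happens for infinitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
Let $R=R_1$, and declare $F$ to be free over $W$ if its elements are infinite and $\bigcup F$ is sparse over $W$. Then (F1) follows from the remarks after the definition of sparseness, and (F2) is Lemma~\ref{lem:union}. As every condition extends $(\varnothing,\varnothing)$, the generic set $X$ will be a subset of $[\omega]^\omega$.

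To show that $\QQ$ is $\sigma$-distributive in $M_\omega$, fix $p_0$ and dense open sets $\tup{D_n\mid n<\omega}\in M_\omega$, and take $\delta$, $W$, $E$, $p$ and $\dot q_n$ from Lemma~\ref{lem:names}. We claim that for \emph{every} $W$-generic $g\subseteq\CC_E$ in $L[G]$,
\begin{equation}\label{eq:any}
\dot q_n^g\leq p\quad\text{and}\quad\dot q_n^g\in D_n.
\end{equation}
Indeed, take $G^*$ from Lemma~\ref{lem:M}(4). The statement forced in Lemma~\ref{lem:names}(2) holds in $W[G^*]$. This model is $L[G]$, so the definitions of $\QQ$ and $D_n$ have their original meaning there.

Let $\dot N_n$ be a $\CC_E$-name for $C_{\dot q_n}\setminus C_p$. Sparseness over $W$ is absolute and Cohen forcing preserves cardinals. So $\CC_E$ already forces that $\dot N_n$ is countable and that the union of any finitely many of its elements is sparse over $W$. In $W$, choose names for enumerations of the sets $\dot N_n\cup\{\varnothing\}$, allowing repetitions, and let $\dot u_{n,j}$ name the union of the first $j$ terms of the $n$th enumeration. Apply Lemma~\ref{lem:turns} with $\PP=\CC_E$ to obtain $g_n$ and $A_n$. Let $q_n=\dot q_n^{g_n}$ and $N_n=C_{q_n}\setminus C_p$. By \eqref{eq:any}, $q_n\leq p$ and $q_n\in D_n$.

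We check the hypotheses of Lemma~\ref{lem:amalgam}. Every element of $N_n$ is almost contained in $A_n$, and the $A_n$ are disjoint, so elements of different $N_n$ are $R_1$-related. If $F\subseteq\bigcup_{k\neq n}N_k$ is finite, then its elements are infinite and $\bigcup F\subseteq^*\omega\setminus A_n$. So $\bigcup F$ is sparse over $W[g_n]$, which contains $W_{q_n}$. Therefore the $q_n$ have a common extension, and it extends $p_0$ and lies in every $D_n$.

Finally, we apply Lemma~\ref{lem:generic}. No reals are added, so every meagre set in the extension is disjoint from a dense $G_\delta$ set $B$ coded in $L[G]$. Given $\sigma\in2^{<\omega}$ and a small $W$, take $x\in[\sigma]$ which is Cohen over a small model containing $W$ and a code for $B$. Then $x\in B\cap[\sigma]$ and $\{x\}$ is free over $W$. Hence $X$ meets $B\cap[\sigma]$.
\end{proof}

Proposition~\ref{prop:category} now gives the following.

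\begin{corollary}
None of the following is provable in $\ZF+\AC_\omega$.
\begin{enumerate}
\item The countable power of a Baire subspace of $2^\omega$ is a Baire space.
\item $\cP(\omega)/\fin$ is $\sigma$-distributive.
\item A countable union of Ramsey null sets is Ramsey null.
\item Every open set in the Ellentuck topology is Ramsey.\qed
\end{enumerate}
\end{corollary}

\section{Open problems}\label{sec:questions}
Our two counterexamples live in different models, and the two methods of amalgamation do not obviously combine.

\begin{question}
Over $\ZF+\AC_\omega$, does either of $\PM$ and Oxtoby's theorem for countable products imply the other?
\end{question}

The proof of Lemma~\ref{lem:turns} handles only countably many names, and so Theorem~\ref{thm:category} gives less choice than Theorem~\ref{thm:measure}.

\begin{question}
Is $\ZF+\AC_{\omega_1}$ consistent with a second countable Baire space whose countable power is not Baire?
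\end{question}

The sets we add are generic, and we have no bound on their complexity. The model of \cite{FGK} shows that $\AC_\omega$ is compatible with projective failures of $\DC$.

\begin{question}
Is it consistent with $\ZF+\AC_\omega$ that a projective set has outer measure one while its countable power is null?
\end{question}

Lastly, the constructions of product measures which avoid $\DC$ rely on some form of compactness. One can ask whether an additional compactness principle would do the same for arbitrary spaces.

\begin{question}
Does $\PM$ follow from $\AC_\omega$ together with the Boolean Prime Ideal theorem?
\end{question}

\begin{thebibliography}{99}
\bibitem{Baumgartner} J.~E. Baumgartner, \emph{Sacks forcing and the total failure of Martin's axiom}, Topology Appl. \textbf{19} (1985), 211--225.
\bibitem{Ellentuck} E.~Ellentuck, \emph{A new proof that analytic sets are Ramsey}, J. Symbolic Logic \textbf{39} (1974), 163--165.
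\bibitem{Fremlin} D.~H. Fremlin, \emph{Measure Theory, Vol.~5: Set-theoretic Measure Theory}, Torres Fremlin, Colchester, 2008.
\bibitem{FGK} S.-D. Friedman, V.~Gitman, and V.~Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, J. Math. Log. \textbf{19} (2019), 1850013.
\bibitem{GQ} S.~Geschke and S.~Quickert, \emph{On Sacks forcing and the Sacks property}, Classical and New Paradigms of Computation and their Complexity Hierarchies, Kluwer, Dordrecht, 2004, pp.~95--139.
\bibitem{Blockchains} M.~E. Habi\v{c}, J.~D. Hamkins, L.~D. Klausner, J.~Verner, and K.~J. Williams, \emph{Set-theoretic blockchains}, Arch. Math. Logic \textbf{58} (2019), 965--997.
\bibitem{Jech:AC} T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.
\bibitem{Jech:ST} T.~Jech, \emph{Set Theory}, third millennium ed., Springer, Berlin, 2003.
\bibitem{Kakutani} S.~Kakutani, \emph{Notes on infinite product measure spaces, I}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 148--151.
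\bibitem{KS} A.~Karagila and J.~Schilhan, \emph{Sequential and distributive forcings without choice}, Canad. Math. Bull. \textbf{66} (2023), 868--880.
\bibitem{Kurtz} S.~A. Kurtz, \emph{Randomness and genericity in the degrees of unsolvability}, Ph.D. thesis, University of Illinois at Urbana--Champaign, 1981.
\bibitem{LZ} P.~B. Larson and J.~Zapletal, \emph{Geometric Set Theory}, Math. Surveys Monogr., vol.~248, Amer. Math. Soc., Providence, RI, 2020.
\bibitem{LU} Z.~{\L}omnicki and S.~Ulam, \emph{Sur la th\'eorie de la mesure dans les espaces combinatoires et son application au calcul des probabilit\'es. I. Variables ind\'ependantes}, Fund. Math. \textbf{23} (1934), 237--278.
\bibitem{Morillon} M.~Morillon, \emph{Countable choice and compactness}, 2008, arXiv:0803.3131.
\bibitem{Oxtoby} J.~C. Oxtoby, \emph{Cartesian products of Baire spaces}, Fund. Math. \textbf{49} (1961), 157--166.
\bibitem{Solovay} R.~M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.
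\end{thebibliography}
\end{document}
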